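\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bM}{{\bf M}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bH}{{\bf H}}
\newcommand{\rk}{{\sf r}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sW}{{\sf W}}
\newcommand{\Ch}{{\rm Ch}}

\title{A Short Proof for Strongly Stable Matchings\\ under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study strongly stable matchings when preferences have ties and
feasibility is described by matroids.
Kamiyama proved that, in the many-to-one setting, one can find such a
matching or show that none exists in polynomial time.
We give a short proof of this theorem, which works for two arbitrary matroids.
Our algorithm has one loop and one rejection rule, and its correctness
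follows from elementary properties of spans.
The same argument verifies Kamiyama's original algorithm, and it gives his
recent extension to non-uniform stability.
\end{abstract}

\section{Introduction}

This paper is about two-sided markets in which agents rank their
possible partners and may declare ties.
Without ties, the deferred acceptance algorithm of Gale and
Shapley~\cite{GS62} always produces a stable matching.
With ties, stability splits into three notions~\cite{I94}, which differ
in when a pair outside the matching counts as blocking.
For weak stability, both members of the pair must gain.
For super-stability, it is enough that neither loses.
For strong stability, our subject, neither may lose and at least one must gain.
Breaking the ties always yields a weakly stable matching.
Under the other two notions a solution can fail to exist, so the task
is to find one or to report that there is none.

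Matroids give a uniform description of capacities, nested quotas, and
similar constraints.
Fleiner~\cite{F03} extended the theorem of Gale and Shapley to two
matroids with strict preferences.
For strong stability, Kamiyama~\cite{Kss} gave a polynomial-time algorithm
in the many-to-one setting with a matroid on the hospital side.
That algorithm has two nested loops and two rules for rejecting edges,
one of which minimizes a submodular function.
Its analysis uses repeated circuit elimination, and it follows a
fundamental circuit through a sequence of exchanges along a
shortcut-free cycle, using lemmas of Iri and Tomizawa~\cite{IT76}.
Recently, Kamiyama~\cite{K26} built on the same tools to handle two
matroids and non-uniform stability, a notion that includes both strong
stability and super-stability.
These two papers are the closest to ours.

{\bf Our contribution.}
We give a short proof of the theorem of \cite{Kss}, directly for two
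arbitrary matroids.
In the many-to-one setting, a round of our algorithm is as follows.
Each doctor proposes along her best remaining edges.
We compute a maximum matching of the proposals subject to an auxiliary
matroid, and each unmatched doctor has her proposals rejected.

The proof is short because of two changes.
First, we strengthen the invariant.
In \cite{Kss}, a rejected edge is shown to lie in no strongly stable matching.
We show that every strongly stable matching \emph{spans it by strictly
better edges} on the hospital side.
Second, this invariant allows us to \emph{contract} the rejected edges
in the auxiliary matroid.
No second rejection rule is then needed, and the induction step
comes down to extending one independent set to a base.
We use no critical sets, min-max theorems, or exchange graphs.
Beyond textbook facts on matroids, we need only a matroid intersection
algorithm, as a black box.

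The proof is complete at the end of Section~\ref{section:correctness}.
Since \cite[Theorem~1]{Kss} is phrased as the correctness of a particular
algorithm, Appendix~\ref{appendix:original} derives that exact statement
from our lemmas as well.
Appendix~\ref{appendix:nonuniform} derives the result of \cite{K26}.

{\bf Related work.}
Polynomial-time algorithms for strong stability are due to
Irving~\cite{I94} in the one-to-one setting, and to Irving, Manlove, and
Scott~\cite{IMS03} and Kavitha, Mehlhorn, Michail, and
Paluch~\cite{KMMP07} in the many-to-one setting.
For the many-to-many setting, see Chen and Ghosh~\cite{CG10}.
The algorithm of \cite{Kss} grew out of the work of Olaosebikan and
Manlove~\cite{OM20} on student-project allocation.
Under matroid constraints, Kamiyama also treated master
lists~\cite{K15,K19} and super-stability~\cite{K22}.

Several of our ingredients come from earlier work.
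Expressing stability through spans is Fleiner's point of view~\cite{F03}.
From \cite{Kss,K26} we take the operator $\Ch_D$, the use of matroid
intersection on the current proposals, the idea of a rank test for
non-existence, and the matroid $\bM\langle F\rangle$, which is the
classical matroid of optimal bases.
Our contraction plays the role of Irving's rule that a receiver
discards a whole tie at once~\cite{I94}.
It amounts to moving rejected edges to the front of their ties, and
Kir\'aly~\cite{Kir11} used a promotion of this kind for a different purpose.
Lemma~\ref{lemma:exchange} is an elementary exchange statement in the
spirit of the matroidal Mendelsohn--Dulmage theorem of Kundu and
Lawler~\cite{KL73}.

\section{Preliminaries}

We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$.
A \emph{weak order} is a complete and transitive relation $\succsim$.
Its strict part is $\succ$, and its equivalence classes are its \emph{ties}.
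For matroid terminology, see Oxley~\cite{O11}.

\subsection{Problem formulation}

The input consists of two matroids $\bD$ and $\bH$ on a finite set $E$
of \emph{edges}, and two weak orders $\succsim_D$ and $\succsim_H$ on $E$.
The matroids are given by polynomial-time independence oracles.
A \emph{matching} is a common independent set of $\bD$ and $\bH$.

Let $\mu$ be a matching, let $e\in E\setminus\mu$, and let $(\bM,\succsim)$ be
$(\bD,\succsim_D)$ or $(\bH,\succsim_H)$.
The edge $e$ \emph{weakly} (resp.\ \emph{strongly}) \emph{blocks $\mu$ on $\bM$}
if $\mu+e$ is independent in $\bM$, or if $\mu+e-f$ is independent in $\bM$ for
some $f\in\mu$ with $e\succsim f$ (resp.\ $e\succ f$).
It \emph{blocks} $\mu$ if it blocks $\mu$ weakly on both matroids and
strongly on at least one.
A matching that no edge blocks is \emph{strongly stable}.

The \emph{many-to-one setting} of \cite{Kss} is a special case.
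There, $E$ is the edge set of a bipartite graph between doctors and
hospitals, and $(\bH,\succsim_H)$ is arbitrary.
Write $F(d)$ for the set of edges of $F\subseteq E$ at a doctor $d$.
Each doctor $d$ can take one edge, and she has a weak order $\succsim_d$
on $E(d)\cup\{\emptyset\}$ in which $\emptyset$ is strictly last.
In place of blocking on $\bD$, an edge $e\in E(d)$ is said to block $\mu$
weakly (resp.\ strongly) on $d$ if $e\succsim_d\mu(d)$
(resp.\ $e\succ_d\mu(d)$).
Let $\bD$ be the partition matroid that allows one edge at each doctor, and
let $\succsim_D$ be the concatenation of the doctors' lists.
Then blocking on $d$ is the same as blocking on $\bD$, so the two
definitions of strong stability agree.

\subsection{Basics of matroids}

Let $\bM$ be a matroid with rank function $\rk_{\bM}$ and closure operator
$\cl_{\bM}$.
We omit the subscript when it is clear, and we write $D$ and $H$ for the
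subscripts $\bD$ and $\bH$.
A set $X$ \emph{spans} the elements and the subsets of $\cl(X)$.
Restriction to $B$ and contraction of $B$ are written $\bM|B$ and $\bM/B$.
We use the following standard facts~\cite[Chapters~1 and~3]{O11}.
\begin{itemize}
\item[\bf (F1)]
Spanning is transitive, and if $X$ spans $Y$, then $\rk(Y)\le\rk(X)$.
\item[\bf (F2)]
If $I$ is independent and $I+e$ is not, then $I+e$ contains a unique circuit
${\sf C}(e,I)$.
It consists of the elements $f\in I+e$ for which $I+e-f$ is independent.
A subset of $I$ spans $e$ if and only if it contains ${\sf C}(e,I)-e$.
\item[\bf (F3)]
The rank of $X$ in $\bM/B$ is $\rk(X\cup B)-\rk(B)$.
Hence $X$ spans $e$ in $\bM/B$ if and only if $X\cup B$ spans $e$ in $\bM$.
If $J$ is independent in $\bM/B$ and $I\subseteq B$ is independent in $\bM$,
then $I\cup J$ is independent in $\bM$.
\item[\bf (F4)]
If $I$ and $J$ are disjoint, $I\cup J$ is independent, and $I$ spans $B$,
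then $J$ is independent in $\bM/B$.
\end{itemize}

Now suppose that $\bM$ has ground set $E$ and comes with a weak order whose
ties are $T_1,\dots,T_m$, from best to worst.
For $X\subseteq E$, put $X_{\le i}:=X\cap(T_1\cup\dots\cup T_i)$ and
$X_{<i}:=X_{\le i}\setminus T_i$.
The sets of edges \emph{weakly} and \emph{strictly dominated} by $X$ are
\[
\sW(X):=\bigcup_{i}\big(T_i\cap\cl(X_{\le i})\big),\qquad
\sS(X):=\bigcup_{i}\big(T_i\cap\cl(X_{<i})\big).
\]
Both grow with $X$, and $X\cup\sS(X)\subseteq\sW(X)\subseteq\cl(X)$.
An independent set $I$ is disjoint from $\sS(I)$.
If $X\subseteq\sW(Y)$, then $Y_{\le i}$ spans $X_{\le i}$ for every $i$.
Therefore
\begin{equation}\label{eq:transitive}
X\subseteq\sW(Y)\quad\Longrightarrow\quad
\sW(X)\subseteq\sW(Y)\ \text{ and }\ \sS(X)\subseteq\sS(Y).
\end{equation}

\begin{lemma}\label{lemma:block}
An edge does not block a matching $\mu$ if and only if it belongs to
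\[
\sS_D(\mu)\cup\sS_H(\mu)\cup\big(\sW_D(\mu)\cap\sW_H(\mu)\big).
\]
\end{lemma}
\begin{proof}
The edges of $\mu$ do not block, and they lie in $\sW_D(\mu)\cap\sW_H(\mu)$.
By (F2), an edge $e\notin\mu$ fails to block weakly on $\bM$ exactly when
$\mu+e$ is dependent and $f\succ e$ for all $f\in{\sf C}(e,\mu)-e$,
that is, when $e\in\sS(\mu)$.
With $\succsim$ in place of $\succ$, it fails to block strongly exactly when
$e\in\sW(\mu)$.
\end{proof}

\subsection{Additional facts on matroids}

A maximum-size common independent set of two matroids given by
independence oracles can be found in polynomial time~\cite{E79}.
We need one property of such sets.

\begin{lemma}\label{lemma:exchange}
Let $\bM_1$ and $\bM_2$ be matroids on a set $K$, and let $X\subseteq K$.
Suppose that some independent set $J$ of $\bM_2/X$ spans $K\setminus X$ in $\bM_1$.
Then every maximum-size common independent set $\kappa$ of $\bM_1$ and $\bM_2$
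spans $K\setminus X$ in $\bM_1$.
\end{lemma}
\begin{proof}
By (F3), the set $Y:=(\kappa\cap X)\cup J$ is independent in $\bM_2$.
A base of $\bM_1|Y$ is therefore a common independent set, so
$\rk_{\bM_1}(Y)\le|\kappa|$.
In $\bM_1$, the set $Y$ spans both $\kappa\cap X$ and $K\setminus X$, whose
union is $\kappa\cup(K\setminus X)$.
Hence $\rk_{\bM_1}(\kappa\cup(K\setminus X))\le|\kappa|=\rk_{\bM_1}(\kappa)$.
\end{proof}

\section{Algorithm}

For $F\subseteq E$, define $\Ch_D(F):=F\setminus\sS_D(F)$.
In the many-to-one setting, this set consists of each doctor's best edges in $F$.

\subsection{Subroutine}

Let $\bM$ be a matroid on $E$ with ties $T_1,\dots,T_m$, and let $F\subseteq E$.
Define a matroid on $F$ as the direct sum
\[
\bM\langle F\rangle:=\bigoplus_{i=1}^{m}\ (\bM/F_{<i})\,|\,(F\cap T_i).
\]
By (F3), its rank function can be evaluated in polynomial time.

\begin{lemma}\label{lemma:layer}
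For every $F\subseteq E$, the following hold.
\begin{enumerate}
\item[(1)]
The rank of $\bM\langle F\rangle$ is $\rk_{\bM}(F)$, and its set of loops is
$F\cap\sS(F)$.
\item[(2)]
Every $X\subseteq F$ spans $F\cap\sW(X)$ in $\bM\langle F\rangle$.
\item[(3)]
Every base $B$ of $\bM\langle F\rangle$ is independent in $\bM$ and satisfies
$F\subseteq\sW(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $i$th summand has rank $\rk_{\bM}(F_{\le i})-\rk_{\bM}(F_{<i})$, and these
numbers telescope.
Its loops are the edges of $F\cap T_i$ that $F_{<i}$ spans in $\bM$.

(2) This follows from (F3), because $X_{\le i}\subseteq F_{<i}\cup(X\cap T_i)$.

(3) By (F3), the set $F_{<i}\cup(B\cap T_i)$ spans $F\cap T_i$ in $\bM$.
By induction on $i$, the set $B_{\le i}$ spans $F_{\le i}$, so $F\subseteq\sW(B)$.
In particular, $B$ spans $F$.
Since $|B|=\rk_{\bM}(F)$, it is independent in $\bM$.
\end{proof}

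\subsection{Description of the algorithm}

In Algorithm~\ref{alg:main}, $R$ is the set of rejected edges and $K$ is the
set of current proposals.
Both $\bD'$ and $\bH'$ have ground set $K$.
In the many-to-one setting, $\bD'=\bD|K$, so $Z$ consists of the proposals
of the doctors that $\kappa$ leaves unmatched.
Appendix~\ref{appendix:example} shows a run.

\begin{algorithm}[ht]
$R:=\emptyset$\;
\Repeat{$Z=\emptyset$}{
  $K:=\Ch_D(E\setminus R)$\;
  $\bD':=\bD\langle E\setminus R\rangle|K$ and
  $\bH':=\bH\langle K\cup R\rangle/R$\;
  $\kappa:=$ a maximum-size common independent set of $\bD'$ and $\bH'$\;
  $Z:=K\setminus\cl_{\bD'}(\kappa)$\;
  $R:=R\cup Z$\;
}
If $\rk_H(K\cup R)\le\rk_D(E\setminus R)$, output $\kappa$; otherwise output {\bf null}\;
\caption{Deferred acceptance with contraction}
\label{alg:main}
\end{algorithm}

Every round but the last enlarges $R$.
Thus there are at most $|E|+1$ rounds, each with one matroid intersection,
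and the running time is polynomial.

\section{Correctness}
\label{section:correctness}

Our goal in this section is the following theorem.

\begin{theorem}\label{theorem:main}
Algorithm~\ref{alg:main} outputs a strongly stable matching if one exists,
and {\bf null} otherwise.
Hence the strongly stable matching problem can be solved in polynomial time
for any two matroids, and in particular in the many-to-one setting.
\end{theorem}

In the next three lemmas, $R$, $K$, and $\kappa$ have their final values.

\begin{lemma}\label{lemma:output}
If Algorithm~\ref{alg:main} outputs $\kappa$, then $\kappa$ is a strongly
stable matching.
\end{lemma}
\begin{proof}
Put $A:=E\setminus R$ and $P:=K\cup R$, and let $q$ be the rank of $R$ in
$\bH\langle P\rangle$.
The set $\kappa$ spans $K$ in $\bD'$, and $A\setminus K$ consists of loops of
$\bD\langle A\rangle$.
So $\kappa$ is a spanning set of $\bD\langle A\rangle$.
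It is also independent in $\bH\langle P\rangle/R$.
By Lemma~\ref{lemma:layer}(1) and the final test,
\[
\rk_D(A)\le|\kappa|\le\rk_H(P)-q\le\rk_D(A)-q .
\]
Thus $q=0$ and equality holds throughout.
It follows that $R$ consists of loops of $\bH\langle P\rangle$, and that
$\kappa$ is a base of both $\bD\langle A\rangle$ and $\bH\langle P\rangle$.
By Lemma~\ref{lemma:layer}(3), $\kappa$ is a matching with
$A\subseteq\sW_D(\kappa)$ and $P\subseteq\sW_H(\kappa)$.
Using \eqref{eq:transitive}, we obtain
\[
K\subseteq\sW_D(\kappa)\cap\sW_H(\kappa),\qquad
A\setminus K\subseteq\sS_D(A)\subseteq\sS_D(\kappa),\qquad
R\subseteq\sS_H(P)\subseteq\sS_H(\kappa).
\]
By Lemma~\ref{lemma:block}, no edge blocks $\kappa$.
\end{proof}

\begin{lemma}\label{lemma:reject}
Every strongly stable matching $\sigma$ satisfies
$\sigma\subseteq E\setminus R$ and $K\cup R\subseteq\sW_H(\sigma)$.
\end{lemma}

The proof is given in Section~\ref{section:reject}.

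\begin{lemma}\label{lemma:null}
If a strongly stable matching $\sigma$ exists, then Algorithm~\ref{alg:main}
does not output {\bf null}.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:reject} gives $\rk_H(K\cup R)\le|\sigma|\le\rk_D(E\setminus R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Combine Lemmas~\ref{lemma:output} and~\ref{lemma:null} with the bound on the
running time.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:reject}}
\label{section:reject}

Fix a strongly stable matching $\sigma$.
The next lemma shows that $\sigma$ supplies the set $J$ required in
Lemma~\ref{lemma:exchange}.
We need only the case $Q=R$ here; other choices of $Q$ appear in
Appendix~\ref{appendix:original}.

\begin{lemma}\label{lemma:witness}
Let $Q\subseteq R\subseteq\sS_H(\sigma)$, and put $K:=\Ch_D(E\setminus R)$,
$X:=K\cap\sS_H(\sigma)$, and $J:=K\cap\sigma$.
Then the following hold.
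\begin{enumerate}
\item[(1)]
$\sigma\subseteq E\setminus R$ and $K\cup R\subseteq\sW_H(\sigma)$.
\item[(2)]
$J$ spans $K\setminus X$ in $\bD\langle E\setminus R\rangle|K$.
\item[(3)]
$J$ is independent in $(\bH\langle K\cup Q\rangle/Q)/X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Being independent in $\bH$, the set $\sigma$ is disjoint from
$\sS_H(\sigma)$, and so from $R$ and $X$.
Hence $\sS_D(\sigma)\subseteq\sS_D(E\setminus R)$, which is disjoint from $K$.
Since no edge blocks $\sigma$, Lemma~\ref{lemma:block} gives
\begin{equation}\label{eq:weak}
K\setminus X\subseteq\sW_D(\sigma)\cap\sW_H(\sigma).
\end{equation}
Finally, $X\cup R\subseteq\sS_H(\sigma)\subseteq\sW_H(\sigma)$.

(2) By \eqref{eq:weak} and Lemma~\ref{lemma:layer}(2), $\sigma$ spans
$K\setminus X$ in $\bD\langle E\setminus R\rangle$.
The edges of $\sigma\setminus J$ are loops of this matroid, so they can be dropped.

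(3) Let $T_1,\dots,T_m$ be the ties of $\succsim_H$.
The $i$th summand of the matroid in question is a restriction of $\bH/B_i$, where
\[
B_i:=(K\cup Q)_{<i}\ \cup\ \big((Q\cup X)\cap T_i\big).
\]
In $\bH$, the set $\sigma_{<i}$ spans the first part of $B_i$ because
$K\cup Q\subseteq\sW_H(\sigma)$.
It spans the second part because $Q\cup X\subseteq\sS_H(\sigma)$.
As $\sigma_{<i}\cup(J\cap T_i)\subseteq\sigma$ is independent, (F4) shows that
$J\cap T_i$ is independent in $\bH/B_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:reject}]
We claim that $R\subseteq\sS_H(\sigma)$ throughout the algorithm.
This is true for $R=\emptyset$.
Suppose that it is true at the start of a round.
By parts (2) and (3) of Lemma~\ref{lemma:witness} with $Q=R$, we can apply
Lemma~\ref{lemma:exchange} to $\bD'$, $\bH'$, and $X$.
Thus $\kappa$ spans $K\setminus X$ in $\bD'$, which means that
$Z\subseteq X\subseteq\sS_H(\sigma)$.
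This proves the claim.
Now apply Lemma~\ref{lemma:witness}(1) to the last round, in which $R$ does not change.
\end{proof}

\section{Conclusion}

Contracting the rejected edges turns the search for a strongly stable
matching into a plain deferred acceptance procedure with at most $|E|+1$
matroid intersections.
The proof also shows that the output is best for the doctors, since every
strongly stable matching $\sigma$ satisfies
$\sigma\subseteq E\setminus R\subseteq\sW_D(\kappa)$.
We have not tried to optimize the running time.
A natural question is how much work can be shared between rounds.

\appendix

\section{Kamiyama's Algorithm}
\label{appendix:original}

We work in the many-to-one setting, where
$\bD\langle E\setminus R\rangle|K=\bD|K$ for $K=\Ch_D(E\setminus R)$.
For a set $Y$ of doctors, let $F(Y):=\bigcup_{d\in Y}F(d)$.
Let $D[K]$ be the set of doctors with an edge in $K$, so that
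$|D[K]|=\rk_D(E\setminus R)$.
For $Y\subseteq D[K]$, put $\rho_K(Y):=\rk_{\bH\langle K\rangle}(K(Y))-|Y|$.
With its two loops written as one, Algorithm~2 of \cite{Kss} starts from
$R=\emptyset$ and proceeds as follows.
\begin{itemize}
\item[\bf (K1)]
Put $K:=\Ch_D(E\setminus R)$.
If $\rk_H(K)>|D[K]|$, output {\bf null} and stop.
\item[\bf (K2)]
Find a maximum-size common independent set $\kappa$ of $\bD|K$ and
$\bH\langle K\rangle$.
If $|\kappa|<|D[K]|$, add $K(Y)$ to $R$, where $Y$ is the inclusion-wise minimal
minimizer of $\rho_K$, and return to (K1).
\item[\bf (K3)]
If some $b\in R$ blocks $\kappa$ and $\kappa+b$ is dependent in $\bH$, add all
$\succsim_H$-worst edges of ${\sf C}_H(b,\kappa)$ to $R$, and return to (K1).
\item[\bf (K4)]
If $\kappa+e$ is independent in $\bH$ for some $e\in R$, output {\bf null}.
Otherwise output $\kappa$.
\end{itemize}
On reaching (K3), we have $\rk_H(K)\le|D[K]|\le|\kappa|$.
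So $\kappa$ is then a base of both $\bH\langle K\rangle$ and
$\bD\langle E\setminus R\rangle$, and it is a matching by
Lemma~\ref{lemma:layer}(3).

Each return to (K1) enlarges $R$.
For (K2), Rado's theorem~\cite{R42} says that a common independent set of size
$|D[K]|$ exists whenever $\rho_K$ is non-negative; hence $\rho_K(Y)<0$ and
$Y\neq\emptyset$.
For (K3), the edge $b$ blocks weakly on $\bH$, so some worst edge of the circuit
lies in $\kappa$.

\begin{theorem}[{Kamiyama~\cite[Theorem~1]{Kss}}]
The algorithm {\rm (K1)--(K4)} outputs a strongly stable matching if one exists,
and {\bf null} otherwise.
\end{theorem}
\begin{proof}
Suppose that $\kappa$ is output.
Lemma~\ref{lemma:layer}(3) and \eqref{eq:transitive} give
$K\subseteq\sW_D(\kappa)\cap\sW_H(\kappa)$ and
$(E\setminus R)\setminus K\subseteq\sS_D(\kappa)$, so no edge outside $R$
blocks $\kappa$.
The tests in (K3) and (K4) show that no edge of $R$ does.

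Conversely, let $\sigma$ be a strongly stable matching.
It suffices to show that $R\subseteq\sS_H(\sigma)$ is again an invariant.
Indeed, Lemma~\ref{lemma:witness}(1) then gives
$\rk_H(K\cup R)\le|\sigma|\le|D[K]|$, which rules out {\bf null} in both (K1) and (K4).
So assume that $R\subseteq\sS_H(\sigma)$, and define $X$ and $J$ as in
Lemma~\ref{lemma:witness}.
We show that all newly rejected edges lie in $X$.

\emph{Step (K2).}
Let $L$ be the set of doctors in $Y$ with an edge in $J$.
Lemma~\ref{lemma:witness}(2) gives $K(Y\setminus L)\subseteq X$.
By Lemma~\ref{lemma:witness}(3) with $Q=\emptyset$, a base of
$\bH\langle K\rangle|K(Y\setminus L)$ stays independent in $\bH\langle K\rangle$
when the $|L|$ edges of $J(L)$ are added.
Hence $\rho_K(Y\setminus L)\le\rho_K(Y)$.
Minimality forces $L=\emptyset$, so $K(Y)\subseteq X$.

\emph{Step (K3).}
Let $e\neq b$ be a worst edge of ${\sf C}_H(b,\kappa)$, and put
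$\kappa':=\kappa+b-e$.
The rest of the circuit witnesses $e\in\sW_H(\kappa')$, so
$\kappa\subseteq\sW_H(\kappa')$.
Since $K\subseteq\sW_H(\kappa)$, we get $K+b\subseteq\sW_H(\kappa')$ from
\eqref{eq:transitive}.
By Lemma~\ref{lemma:layer}, $\kappa'$ is a spanning set of
$\bH\langle K+b\rangle$, and it is a base because
$|\kappa'|=\rk_H(K)\le\rk_H(K+b)$.
Thus $\kappa-e$ is a base of $\bH\langle K+b\rangle/\{b\}$, and hence a
maximum-size common independent set of this matroid and $\bD|K$.
By Lemma~\ref{lemma:witness} with $Q=\{b\}$ and Lemma~\ref{lemma:exchange},
it spans $K\setminus X$ in $\bD|K$.
It does not span $e$ there, so $e\in X$.
\end{proof}

\section{Non-uniform Stability}
\label{appendix:nonuniform}

In \cite{K26}, the input also specifies a set $E_1\subseteq E$.
A matching $\mu$ is \emph{non-uniformly stable} if it is strongly stable and no
edge of $E_1\setminus\mu$ blocks it weakly on both matroids.
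By the proof of Lemma~\ref{lemma:block}, the extra condition says that
$E_1\subseteq\mu\cup\sS_D(\mu)\cup\sS_H(\mu)$.
The case $E_1=E$ is super-stability.

\begin{theorem}[Kamiyama~\cite{K26}]
In polynomial time, one can find a non-uniformly stable matching or decide that
none exists.
\end{theorem}
\begin{proof}
Put $K_1:=K\cap E_1$, and let $\bD''$ be the direct sum of $\bD'/K_1$ and the free
matroid on $K_1$.
Run Algorithm~\ref{alg:main} with $\bD''$ in place of $\bD'$ in the definitions of
$\kappa$ and $Z$.

Let $\sigma$ be non-uniformly stable.
In Lemma~\ref{lemma:witness}, the edges of $K\setminus X$ lie outside
$\sS_D(\sigma)\cup\sS_H(\sigma)$, so $K_1\setminus X\subseteq J$.
By this and (F3), part (2) of that lemma also holds in $\bD''$.
The proofs of Lemmas~\ref{lemma:reject} and~\ref{lemma:null} now apply to $\sigma$,
so the output is not {\bf null}.

Conversely, suppose that $\kappa$ is output.
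It spans $K$ in $\bD''$, so it contains $K_1$ and spans $K$ in $\bD'$.
The proof of Lemma~\ref{lemma:output} uses only this spanning property,
independence in $\bH'$, and the final test.
It shows that $\kappa$ is a strongly stable matching with
$E\setminus K\subseteq\sS_D(\kappa)\cup\sS_H(\kappa)$.
Since $K_1\subseteq\kappa$, the extra condition holds.
\end{proof}

\section{Example}
\label{appendix:example}

Take three doctors and three hospitals of capacity one, and write $ij$ for the
edge between doctor $i$ and hospital $j$.
The orders are
\begin{align*}
\succsim_D\colon\quad & 11\succ 12\succ 21\succ 23\succ 32\succ 31,\\
\succsim_H\colon\quad & 31\succ 11\sim 21\succ 12\succ 32\succ 23.
\end{align*}
One run of Algorithm~\ref{alg:main} is as follows.
\[
\begin{array}{c|c|c|c|c}
\text{round} & K & \text{loops of }\bH' & \kappa & Z\\ \hline
1 & \{11,21,32\} & \text{none} & \{11,32\} & \{21\}\\
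2 & \{11,23,32\} & 11 & \{23,32\} & \{11\}\\
3 & \{12,23,32\} & 32 & \{12,23\} & \{32\}\\
4 & \{12,23,31\} & \text{none} & \{12,23,31\} & \emptyset
\end{array}
\]
Both ranks in the final test equal $3$, and the output is $\{12,23,31\}$.
In round~2, the edge $11$ is a loop only because the rejected edge $21$ is
contracted.
If $21$ were merely deleted, the loop would end with $\{11,23,32\}$, which $21$ blocks.

\end{document}
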